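\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Hd}{H_{\mathrm{def}}}

\title{Untwisting cables and exotic knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ren and Willis that Akbulut's knot traces $X_{-1}(-5_2)$ and $X_{-1}(P(3,-3,-8))$ have different Khovanov skein lasagna modules over $\Q$, and hence are exotic. The main step is to show that, for a negatively framed odd cable of a positive knot, the top Khovanov homology is generated by annulus maps from the next smaller cable. We prove this by inserting a braid that cancels the framing twists and then resolving that braid. The argument replaces Sto\v si\'c's induction scheme, on which the earlier combinatorial proofs rest.
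\end{abstract}

\maketitle

\section{Introduction}
Two smooth $4$-manifolds form an \textit{exotic pair} when there is a homeomorphism between them but no diffeomorphism. For four decades after the work of Donaldson and Freedman, compact orientable examples were detected by gauge theory or Floer homology. Ren--Willis \cite{RW} then showed that a combinatorial invariant can do this too. Their invariant is the \textit{Khovanov skein lasagna module} of Morrison--Walker--Wedrich \cite{MWW22},
$$\cS_0^2(X)=\bigoplus_{h,q\in\Z,\ \alpha\in H_2(X)}\cS^2_{0,h,q}(X;\alpha),$$
which is graded by homological degree $h$, quantum degree $q$ and homology class $\alpha$.

Write $X_n(K)$ for the $4$-ball with an $n$-framed $2$-handle attached along a knot $K$, and set
$$X_1:=X_{-1}(-5_2),\qquad X_2:=X_{-1}(P(3,-3,-8)).$$
The purpose of this note is to give a simpler proof of the following theorem.

\begin{Thm}[{Ren--Willis \cite[Theorem~1.1]{RW}}]\label{thm:main}
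There is no graded isomorphism between $\cS_0^2(X_1)\otimes\Q$ and $\cS_0^2(X_2)\otimes\Q$. Consequently $X_1,X_2$ is an exotic pair, and so is the pair of their interiors.
\end{Thm}

The pair is due to Akbulut \cite{Akb1,Akb2}, who distinguished it by Donaldson invariants; a proof using Stein structures appears in \cite{AM}. The two manifolds have homeomorphic boundaries by Akbulut's Kirby calculus, and are then homeomorphic by \cite{Fre,Boy}. Like \cite{RW}, we take this as known.

The difficulty in Theorem~\ref{thm:main} is to control the Khovanov homology of infinitely many cables of a knot. Ren--Willis do so with a comparison lemma \cite[Lemma~5.8 and Appendix~A]{RW}. It is proved by Sto\v si\'c's scheme \cite{Sto,Tag,Ren}, which removes the crossings of a twist one at a time and keeps track of all the partially twisted links that arise. The shortest treatment we know is that of Nahm \cite{Nah26}, who proves that $X_1,X_2$ are not diffeomorphic, without addressing their skein lasagna modules. He avoids the comparison lemma but retains the scheme: his induction runs over four parameters, and uses Tagami's case analysis of the unoriented resolutions together with an estimate of their degree shifts. (In \cite{Nah25} he also distinguishes other exotic pairs, by a different method.)

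We leave the twists alone and resolve their \emph{inverse}. Insert into the cable the braid that cancels all of its framing twists. The result is a blackboard cable, whose homology vanishes in high degrees simply because its diagram has too few crossings. Now resolve the inserted braid. One resolution is the original cable. Every other one is a cable with the same framing and fewer strands, together with some split unknots. So we can induct on the number of strands alone, and no partially twisted links appear. This is Proposition~\ref{prop:untwist}, and the rest of the proof is formal. That turnbacks slide through full twists is a familiar principle, used for instance by Rozansky \cite{Roz} and, in the setting of Soergel bimodules, by Elias--Hogancamp \cite{EH}. We have not seen it applied in this way to the present problem.

\textbf{Convention.} \textit{Manifolds and surfaces are smooth and oriented. The symbol $1$ denotes either generator of $H_2(X_n(K))$; reversing $K$ exchanges the two.}

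\subsection{Traces of positive knots and of slice knots}
We deduce Theorem~\ref{thm:main} from two statements. Both are special cases of results of Ren--Willis \cite[Theorems~1.9, 1.11, 1.13 and Proposition~1.12]{RW}, and both are proved here without those results.

\begin{Thm}\label{thm:positive}
Let $K$ be a knot with a positive diagram on which Seifert's algorithm gives a surface of genus $g$, and let $n<0$.
\begin{enumerate}[(1)]
\item $\cS^2_{0,0,q}(X_n(K);1)\otimes\Q$ is $\Q$ for $q=2g-n-2$ and $q=2g-n$, and is zero for all other $q$.
\item A closed connected surface in $X_n(K)$ representing $1$ has genus at least $g$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{prop:slice}
If $P$ is a slice knot and $n<0$, then $\cS^2_{0,0,-n-2}(X_n(P);1)\otimes\Q\ne0$.
\end{Prop}

\subsection{Proofs of Theorem~\ref{thm:main}}
The standard diagram of $-5_2$ is positive, with five crossings and four Seifert circles, so $g=1$. The knot $P(3,-3,-8)$ is ribbon, since a band between its first two twist regions yields the two-component unlink. As in \cite{RW}, there are two ways to conclude.

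\subsubsection{First proof}
By Theorem~\ref{thm:positive}(1) and Proposition~\ref{prop:slice},
$$\cS^2_{0,0,-1}(X_1;\pm1)\otimes\Q=0,\qquad\cS^2_{0,0,-1}(X_2;\pm1)\otimes\Q\ne0.$$
Any identification of $H_2(X_1)$ with $H_2(X_2)$ matches the generators, so the graded modules differ. Both intersection forms are $(-1)$, so a diffeomorphism between the interiors would preserve orientation. It would then induce a graded isomorphism, because lasagna fillings and their relations are supported in the interior. \qed

\subsubsection{Second proof}
This argument gives only the exotic statements, but it involves no skein lasagna modules. A slice disk and the core of the $2$-handle form a sphere generating $H_2(X_2)$, which we may push into the interior. By Theorem~\ref{thm:positive}(2), $X_1$ contains no such sphere. \qed

\subsection{Organization of the paper}
Section~\ref{sec:background} states the general facts that we quote. They hold for arbitrary knots and framings. Section~\ref{sec:cables} contains the calculation for cables, and Section~\ref{sec:traces} deduces Theorem~\ref{thm:positive} and Proposition~\ref{prop:slice}.

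\section{Link homology and skein lasagna modules}\label{sec:background}
We use complex coefficients from now on. Extending scalars from $\Q$ to $\C$ does not change any dimension.

\subsection{Khovanov homology and its Bar-Natan deformation}
Let $R=\C[u]$, and let $V=R[x]/(x^2-ux)$ be Bar-Natan's Frobenius algebra \cite{BN}. Here $u$ and $x$ have quantum degree $2$, and
$$\epsilon(1)=0,\qquad\epsilon(x)=1,\qquad\Delta(v)=(v\otimes1)(x\otimes1+1\otimes x-u).$$
For a framed oriented link $L\subset S^3$, let $H(L)=\bigoplus_hH^h(L)$ be its $\mathfrak{gl}_2$ homology with Frobenius algebra $V$; see \cite{Bla,ETW} and \cite[Section~2]{MWW24}. It is the homology of a complex of graded free $R$-modules. A framed cobordism $\Sigma$ with $d$ dots induces a map $\Sigma_*$ of bidegree $(0,2d-\chi(\Sigma))$, which depends only on its isotopy class. For a split $0$-framed unknot $U$ we have $H(L\sqcup U)=H(L)\otimes_RV\{-1\}$, where $\{\cdot\}$ is a shift in quantum degree.

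Setting $u=0$ in the complex gives the homology $KhR_2(L)$ from which $\cS_0^2$ is built. Setting $u=1$ gives a deformation $\Hd(L)$. The natural maps from $H(L)$ to these two groups commute with cobordism maps. The long exact sequences for multiplication by $u$ and by $u-1$ show that
\begin{equation}\label{eq:reduce}
KhR_2^0(L)=H^0(L)/u,\qquad\Hd^0(L)=H^0(L)/(u-1)\qquad\text{whenever }H^1(L)=0.
\end{equation}

We quote two facts about these theories. For an oriented diagram $D$ with $n_\pm(D)$ crossings of each sign, let $C(D)$ be the usual cube of resolutions complex built from $V$. A resolution with $k$ $1$-smoothings lies in homological degree $k-n_-(D)$, so $C(D)$ vanishes above degree $n_+(D)$.

\begin{Prop}[\cite{BHPW}]\label{prop:cube}
If $D$ is a diagram of the mirror of $L$, then $H(L)$ is the homology of $C(D)$. This identification preserves the homological degree, and matches the maps of oriented planar saddles up to sign. Khovanov's quantum degree $j$ corresponds to the degree $-j-w(L)$, where $w(L)$ is the writhe.\footnote{We normalize the quantum degree as in \cite{RW}. All the cables of an $n$-framed knot used below have writhe $n$, so another convention for the writhe term would shift the answers for $X_1$ and $X_2$ by the same amount.}
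\end{Prop}

The second fact is the sign-corrected form of the description of the deformed theory by Lee \cite{Lee} and Rasmussen \cite[Proposition~4.1]{Ras}. It is the case of $\mathfrak{gl}_2$, with deformation parameters $\{0,1\}$, of the cited theorem. A \textit{coloring} of a link or a surface assigns $0$ or $1$ to each component.

\begin{Prop}[{\cite[Theorem~C, Equation~(1)]{MWW24}}]\label{prop:colors}
The space $\Hd(L)$ has a basis $\{\fs_\gamma\}$ indexed by the colorings $\gamma$ of $L$. For a knot, both basis vectors have homological degree $0$. A dot on a component multiplies $\fs_\gamma$ by the color of that component. There are constants $\kappa_0,\kappa_1\in\C^\times$ such that, for every framed cobordism $\Sigma\colon L\to L'$,
\begin{equation}\label{eq:colors}
\Sigma_*\fs_\gamma=\sum_\Gamma\kappa_0^{\chi(\Sigma_0)}\kappa_1^{\chi(\Sigma_1)}\,\fs_{\Gamma|L'}.
\end{equation}
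The sum is over the colorings $\Gamma$ of $\Sigma$ that extend $\gamma$, and $\Sigma_j$ is the part of $\Sigma$ with color $j$.
\end{Prop}

A sphere evaluates to $0$ and a dotted sphere to $1$. Hence
\begin{equation}\label{eq:spheres}
\kappa_0^2+\kappa_1^2=0,\qquad\kappa_1^2=1.
\end{equation}

\subsection{Cables and the $2$-handle formula}\label{sbsec:handle}
Let $K$ be a knot with framing $n$, and let $A\cong K\times[0,1]$ be an annulus in $S^3$ that realizes the framing. Let $L_r\subset A$ consist of $2r+1$ parallel copies of $K$, framed by $A$ and oriented alternately, the first one like $K$. In particular $L_0=K$.

A braid that respects the orientations of the strands, multiplied by $K$, gives a cobordism $\beta\colon L_r\to L_r$. For $1\le i\le2r$, the strip of $A$ between the strands $i$ and $i+1$, together with cylinders on the other strands, gives a cobordism $L_{r-1}\to L_r$. Write $\psi_i$ for the induced map, and $\psi_i^\bullet$ for the map with a dot on the strip. Cut the strip into a disk and a band. The band gives a saddle $Z_i\colon L_{r-1}\sqcup U\to L_r$, and
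\begin{equation}\label{eq:saddle}
\psi_i(v)=Z_{i*}(v\otimes1),\qquad\psi_i^\bullet(v)=Z_{i*}(v\otimes x).
\end{equation}

Recall from \cite{MWW22} that $\cS_0^2(X)$ is spanned by \textit{lasagna fillings}. A filling is a framed surface in the complement of finitely many balls in the interior of $X$, with each boundary link labeled by a class in $KhR_2$. The relations are multilinearity, isotopy, and the replacement of the part of a filling inside a ball by its value under the cobordism map. An embedding of $4$-manifolds induces a map that preserves $h$ and $q$.

\begin{Prop}[{Manolescu--Neithalath \cite[Theorem~1.1, Definition~3.4, Remark~3.5]{MN}}]\label{prop:MN}
There is a bigraded isomorphism
$$\Big(\bigoplus_{r\ge0}KhR_2(L_r)\{-2r-1\}\Big)\Big/\!\sim\ \xrightarrow{\ \cong\ }\ \cS_0^2(X_n(K);1),$$
where the relations are
\begin{equation}\label{eq:relations}
\beta_*v\sim v,\qquad\psi_i(v)\sim0,\qquad\psi_i^\bullet(v)\sim v.
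\end{equation}
It sends $v\in KhR_2(L_r)$ to the filling with one ball, slightly smaller than the $0$-handle and labeled by $v$, whose surface consists of $2r+1$ parallel copies of the core.
\end{Prop}

We write $\Phi_K\colon KhR_2(K)\{-1\}\to\cS_0^2(X_n(K);1)$ for the map on the summand $r=0$.

\section{Cables of positive knots}\label{sec:cables}
In this section $K$, $g$ and $n<0$ are as in Theorem~\ref{thm:positive}. Let $D$ be the mirror of the given diagram of $K$. It has $c$ crossings, all of them negative.

\begin{Prop}\label{prop:untwist}
\begin{enumerate}[(1)]
\item $H^h(L_r)=0$ for all $h>0$ and $r\ge0$.
\item For $r\ge1$, the images of the maps $\psi_i,\psi_i^\bullet\colon H^0(L_{r-1})\to H^0(L_r)$, $1\le i\le2r$, span $H^0(L_r)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We induct on $r$, and compute with the mirror links as in Proposition~\ref{prop:cube}. For $r=0$, (1) holds because $n_+(D)=0$. Let $r\ge1$.

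Let $D_r$ be the blackboard cable of $D$ with $2r+1$ alternately oriented strands. The blackboard framing of $D$ is $-c$, and the mirror of $K$ has framing $-n$. So we get a diagram $E$ of the mirror of $L_r$ by adding $m:=c-n$ right-handed full twists to $D_r$. Note that $m>c$. Next to these twists, mark a box through which the $2r+1$ strands run in parallel. Write $E(T)$ for the diagram with a tangle $T$ placed in the box.

\textbf{Step 1:} Cancel the twists.

Let $\tau=(\sigma_1\cdots\sigma_{2r})^{-m(2r+1)}$ be the braid consisting of $m$ left-handed full twists. Then $E(\tau)$ and $D_r$ are diagrams of the same oriented link. Put $p=2r(r+1)$. Both in $D_r$ and in $\tau$, a crossing is positive exactly when it involves one of the $r+1$ strands oriented like $K$ and one of the $r$ others. There are $p$ such crossings for each crossing of $D$, and $p$ in each full twist. Thus $D_r$ has $pc$ positive crossings and $\tau$ has $pm$.

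It follows that $C(E(\tau))$ has no homology above degree $pc$. Let $C$ be this complex with all homological degrees lowered by $pm$. Since $pm>pc$,
\begin{equation}\label{eq:acyclic}
H^h(C)=0\qquad\text{for }h\ge0.
\end{equation}

\textbf{Step 2:} Resolve the braid $\tau$.

The $1$-smoothing of $\sigma_i^{-1}$ is the identity tangle, and its $0$-smoothing is the turnback $e_i$. Smooth all the crossings of $\tau$, using $j$ turnbacks, and call the resulting crossingless tangle $T$.

The link $E(T)$ is a union of disjoint circles on the mirror of the annulus $A$. Shade their complement in the annulus in checkerboard fashion, and orient them as the boundary of the shaded part, so that the orientation outside the box is that of $E$. The inessential circles bound disks in the annulus, so they form a split unlink. The essential circles are parallel and alternately oriented. If $j\ge1$, then an arc across the annulus through one of the turnbacks meets $E(T)$ in only $2r-1$ points. In that case $E(T)$ is the mirror of $L_{r'}$ for some $r'<r$, together with a split unlink. By induction,
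\begin{equation}\label{eq:smaller}
H^h(C(E(T)))=0\qquad\text{for }h>0\text{ and }j\ge1.
\end{equation}

Let $F_j\subset C$ be spanned by the resolutions that use at most $j$ turnbacks in the box. The differential changes $0$-smoothings to $1$-smoothings, so each $F_j$ is a subcomplex. If $\tau$ has $\ell$ crossings, then $T$ uses $\ell-j$ $1$-smoothings, while $\tau$ has $\ell-pm$ negative crossings. The crossings outside the box keep their signs. Hence $C(E(T))$ appears in $C$ with its degrees raised by
$$(\ell-j)-(\ell-pm)-pm=-j.$$
So $F_0=C(E)$, and $F_j/F_{j-1}$ is a direct sum of complexes $C(E(T))$ with degrees lowered by $j$.

\textbf{Step 3:} Compare the two descriptions.

By \eqref{eq:smaller}, for $j\ge2$ the quotient $F_j/F_{j-1}$ has no homology above degree $-2$. The same is therefore true of $C/F_1$. The exact sequence
$$H^{h-1}(C/F_1)\to H^h(F_1)\to H^h(C)$$
and \eqref{eq:acyclic} now give $H^h(F_1)=0$ for $h\ge0$.

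The complex $F_1$ is the cone of a sum of saddle maps $C(E(e_i))\to C(E)$, one for each letter $\sigma_i^{-1}$ of $\tau$. The link $E(e_i)$ is the mirror of $L_{r-1}\sqcup U$, where $U$ bounds the part of the strip between the strands $i$ and $i+1$ that the turnback cuts off. The saddle is $Z_i$. So there is an exact sequence
$$\bigoplus_{\text{letters of }\tau}H^h(L_{r-1}\sqcup U)\xrightarrow{\ \sum\pm Z_{i*}\ }H^h(L_r)\longrightarrow H^h(F_1),$$
whose last term vanishes for $h\ge0$. For $h>0$ the first term vanishes too, which proves (1). For $h=0$ we obtain (2) from \eqref{eq:saddle}.
\end{proof}

We also need the following form of an observation of Khovanov \cite[Proposition~6.1]{Kho}.

\begin{Lem}\label{lem:knot}
The $R$-module $H^0(K)$ is generated by two elements, of quantum degrees $2g-n-1$ and $2g-n+1$.
\end{Lem}

\begin{proof}
Let $D$ have $k$ Seifert circles, so that $c-k=2g-1$. The top group of $C(D)$ is the group $V^{\otimes k}$ of the oriented resolution, and it lies in degree $0$. Let $x_a$ be the variable of the $a$-th circle. Each crossing joins two different circles $a,b$. The corresponding edge of the cube is therefore a comultiplication, whose image is the ideal generated by $x_a+x_b-u$. The Seifert graph is connected, so $1$ and $x_1$ generate the cokernel $H^0(K)$. Khovanov's quantum degree of $1$ is $k-c$, which corresponds to $c-k-n=2g-n-1$.
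\end{proof}

\section{Skein lasagna modules of the traces}\label{sec:traces}

\subsection{Traces of positive knots}
Keep the notation of Section~\ref{sec:cables}, and define the graded $R$-module
$$N:=\Big(\bigoplus_{r\ge0}H^0(L_r)\{-2r-1\}\Big)\Big/\!\sim$$
by the relations \eqref{eq:relations}. By Proposition~\ref{prop:untwist}(2), every class in $N$ that comes from $L_r$, $r\ge1$, also comes from $L_{r-1}$. Together with Lemma~\ref{lem:knot}, this gives graded surjections
\begin{equation}\label{eq:onto}
M\twoheadrightarrow H^0(K)\{-1\}\twoheadrightarrow N,
\end{equation}
where $M$ is the free $R$-module on two generators of degrees $2g-n-2$ and $2g-n$.

To bound $N$ from below, we evaluate \eqref{eq:colors} as though each strand were capped off by a disk. The resulting map is a version, for cables, of the maps to second homology in \cite{MWW24} and \cite[Section~4.1]{RW}. For a coloring $\gamma$ of $L_r$, let $k_j(\gamma)$ be the number of strands of color $j$. Let $a(\gamma)$ be the number of strands of color $1$, counted with signs according to their orientations. Define
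$$\lambda\colon\Hd(L_r)\to\C[z^{\pm1}],\qquad\lambda(\fs_\gamma)=\kappa_0^{k_0(\gamma)}\kappa_1^{k_1(\gamma)}z^{a(\gamma)}.$$

\begin{Lem}\label{lem:lambda}
The composites $H^0(L_r)\to\Hd(L_r)\xrightarrow{\lambda}\C[z^{\pm1}]$ define a map $\lambda\colon N\to\C[z^{\pm1}]$ that vanishes on $(u-1)N$.
\end{Lem}

\begin{proof}
The cobordisms in \eqref{eq:relations} are unions of annuli, so all their coefficients in \eqref{eq:colors} equal $1$. A braid permutes the colorings and preserves $k_0$, $k_1$ and $a$. Next,
$$\psi_i(\fs_\gamma)=\fs_{\gamma0}+\fs_{\gamma1},\qquad\psi_i^\bullet(\fs_\gamma)=\fs_{\gamma1},$$
where $\gamma j$ extends $\gamma$ by giving both new strands the color $j$. These strands are oppositely oriented, so $\lambda(\fs_{\gamma j})=\kappa_j^2\lambda(\fs_\gamma)$. By \eqref{eq:spheres}, $\lambda\psi_i=0$ and $\lambda\psi_i^\bullet=\lambda$. Finally, $u$ acts as $1$ on $\Hd$.
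\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(1)]
By \eqref{eq:reduce}, $H^0(K)$ surjects onto $\Hd^0(K)$. The two basis vectors of this space are sent by $\lambda$ to $\kappa_0$ and $\kappa_1z$. So the map $M/(u-1)M\to\C[z^{\pm1}]$ induced by \eqref{eq:onto} and $\lambda$ has rank $2$, and is injective. Hence the kernel of $M\to N$ lies in $(u-1)M$. This kernel is graded, and $(u-1)M$ contains no nonzero homogeneous element. Both maps in \eqref{eq:onto} are therefore isomorphisms.

By Proposition~\ref{prop:untwist}(1) and \eqref{eq:reduce}, we have $KhR_2^0(L_r)=H^0(L_r)/u$ for every $r$. So Proposition~\ref{prop:MN} identifies $N/uN$ with $\cS^2_{0,0,*}(X_n(K);1)$. Reducing \eqref{eq:onto} modulo $u$ gives
\begin{equation}\label{eq:iso}
M/uM\ \cong\ KhR_2^0(K)\{-1\}\xrightarrow[\cong]{\ \Phi_K\ }\cS^2_{0,0,*}(X_n(K);1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(2)]
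We pass to a link cobordism as in \cite{Nah26}. Let $S$ be a closed connected surface of genus $g'$ representing $1$. After an isotopy, $S$ meets the $2$-handle in $2r+1$ alternately oriented copies of the core, for some $r$. Remove these disks, and also a small ball centered on $S$ in the $0$-handle. What remains is a connected cobordism $\Sigma\colon U\to L_r$ with $-\chi(\Sigma)=2g'+2r$. The framing of $L_r$ extends over $\Sigma$, and it induces the framing $w(L_r)=n$ on $U$.

The element $1\in H^0(U)$ has degree $-n-1$ and is nonzero in $\Hd(U)$. By \eqref{eq:colors}, $\lambda\Sigma_*$ sends the two basis vectors of $\Hd(U)$ to nonzero multiples of $1$ and $z$, so it is injective. Thus $\Sigma_*(1)$ is nonzero in $N$, where it has degree
$$(-n-1)+(2g'+2r)-(2r+1)=2g'-n-2.$$
By \eqref{eq:onto}, $N$ vanishes in degrees below $2g-n-2$. Hence $g'\ge g$.
\end{proof}

\subsection{Traces of slice knots}
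We use the trace embedding determined by a concordance, as in \cite[Section~5.2]{RW}.

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Give $P$ and $U$ the framing $n$, and let $\Sigma\colon P\to U$ be a framed concordance. Preceding $\Sigma$ by the reverse concordance gives an annulus from $U$ to $U$. By \eqref{eq:colors} this annulus acts as the identity on $\Hd(U)=H(U)/(u-1)$. It acts on the graded free module $H(U)$ with degree $0$, and $(u-1)H(U)$ has no nonzero homogeneous element. So it acts as the identity on $H(U)$, and hence on $KhR_2(U)$. In particular $\Sigma_*\colon KhR_2^0(P)\to KhR_2^0(U)$ is onto.

Place $\Sigma$ in $B^4\setminus\frac12B^4\subset X_n(U)$, and cap it off with the core of the $2$-handle. The union of $\frac12B^4$ with a neighborhood of this disk is a copy of $X_n(P)$. Let $\iota$ be its inclusion. Enlarging the ball of the filling $\Phi_P(v)$ until it contains $\Sigma$ shows that
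$$\iota_*\Phi_P(v)=\Phi_U(\Sigma_*v).$$
By \eqref{eq:iso} for the unknot, which has $g=0$, the right-hand side is nonzero for some $v$ with $\Phi_P(v)$ in bidegree $(0,-n-2)$. For this $v$ we have $\Phi_P(v)\ne0$.
\end{proof}

\begin{Rmk}
The hypothesis $n<0$ enters the calculation for cables only through the inequality $pm>pc$ in Step~1. It is needed: for the $0$-framed unknot, $H^0(L_r)=V^{\otimes(2r+1)}$ up to a shift, and for degree reasons $1\otimes\cdots\otimes1$ is not in the span of the images of the annulus maps.
\end{Rmk}

\end{document}
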